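\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\Alt}{\mathrm{A}}
\newcommand{\tS}{\widetilde{\mathrm{S}}}
\newcommand{\tA}{\widetilde{\mathrm{A}}}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title[Double covers beyond the prime $2$]{Double covers of symmetric and alternating groups: essential dimension beyond the prime $2$}
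\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a Schur double cover of $\Sym_n$ or $\Alt_n$. Reichstein and Shukla computed the essential dimension of $G$ at $2$ and showed that it differs from $\ed(G)$ by at most $n-3$. We prove that, unlike for spinor groups, the two numbers are different for infinitely many $n$. Over $\bbC$ they differ for every $n \equiv 3 \pmod 4$ and, under a parity condition, for $n \equiv 5 \pmod 8$. The proof uses wild ramification in characteristic $3$. We also give new infinite families in which the two numbers agree. In characteristic $2$ we show that passing to the double cover raises the essential dimension by exactly $1$ for every $n \geqslant 5$.
\end{abstract}

\maketitle

\section{Introduction}

The symmetric group $\Sym_n$ has two double covers $\tS_n^+$ and $\tS_n^-$, which were introduced by Schur~\cite{schur} in his study of projective representations. Each is generated by a central element $z$ of order $2$ and by lifts $t_1, \ldots, t_{n-1}$ of the transpositions $(i, i+1)$, subject to the relations
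\begin{equation} \label{e.relations}
t_i^2 = (t_i t_{i+1})^3 = \begin{cases} 1 & \text{in $\tS_n^+$,} \\ z & \text{in $\tS_n^-$,} \end{cases}
\qquad (t_i t_j)^2 = z \quad \text{for $|i-j| > 1$.}
\end{equation}
In either group the elements lying over even permutations form a double cover $\tA_n$ of $\Alt_n$.

Throughout the paper $n \geqslant 5$, the letter $G$ stands for one of the groups $\tS_n^+$, $\tS_n^-$, $\tA_n$, and $\overline{G} = G/\langle z \rangle$. Let $s$ be the number of ones in the binary expansion of $n$, and set
\[ v = \begin{cases} n - s, & \text{if $G = \tS_n^{\pm}$,} \\ n - s - 1, & \text{if $G = \tA_n$,} \end{cases}
\qquad \qquad d = 2^{\lfloor v/2 \rfloor}. \]
Thus a Sylow $2$-subgroup of $\overline{G}$ has order $2^v$. We write $\ed_k(G)$ for the essential dimension of $G$ over a field $k$, and $\ed_k(G; \ell)$ for its essential dimension at a prime $\ell$.

Reichstein and Shukla~\cite[Theorem 1.2]{rs} proved that if $\Char(k) \neq 2$ and $k$ contains a primitive $8$th root of unity $\zeta_8$, then
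\begin{equation} \label{e.rs}
d = \ed_k(G; 2) \leqslant \ed_k(G) \leqslant d + \ed_k(\overline{G}) \leqslant d + n - 3 .
\end{equation}
They found that $\ed_{\bbC}(G) = d$ if $s = 1$, and also if $G = \tS_n^{\pm}$, $s = 2$ and $n$ is even. The groups $\tA_n$ are finite analogues of the spinor groups, and $\ed_{\bbC}(\Spin_n) = \ed_{\bbC}(\Spin_n; 2)$ for all $n \geqslant 15$; see~\cite{brv-annals, cm}. One is led to ask the following.

\begin{question} \label{q.main}
Is $\ed_{\bbC}(G) = \ed_{\bbC}(G; 2)$ for all sufficiently large $n$?
\end{question}

The exceptions that we know of in the literature have $n \leqslant 7$ and come from classification results in low dimension. For example, $\ed_{\bbC}(\tA_6) = \ed_{\bbC}(\tA_7) = 4$, while $d = 2$; see~\cite{prokhorov} and~\cite[Section 7]{rs}. Our main result improves the lower bound in~\eqref{e.rs} on a set of integers $n$ of positive density, and so answers Question~\ref{q.main} in the negative for all three families.

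\begin{theorem} \label{thm.strict}
The inequality
\[ \ed_k(G) \geqslant d + 1 \]
holds in each of the following cases.
\begin{enumerate}
\item[\rm (a)] $n \equiv 3 \pmod 4$, and $\Char(k)$ is $0$ or $3$.
\item[\rm (b)] $n \equiv 5 \pmod 8$, $v$ is odd, and $\Char(k)$ is $0$ or $3$.
\item[\rm (c)] $n \equiv 3 \pmod 4$, $v$ is odd, and $\Char(k) \neq 2$.
\end{enumerate}
If moreover $\zeta_8 \in k$, then $\ed_k(G) > \ed_k(G; 2)$ in these cases.
\end{theorem}

For any given $n$, the integer $v$ is odd either for $\tS_n^{\pm}$ or for $\tA_n$. For an odd prime $\ell$ one has $\ed_{\bbC}(G; \ell) = \lfloor n/\ell \rfloor \leqslant d$; see~\cite[Section 4]{mr}. Hence the bound of Theorem~\ref{thm.strict} cannot be seen at any single prime. In the terminology of~\cite[Section 5]{icm} it is a bound of Type 2.

In the other direction, the list of cases where $\ed_k(G) = d$ can be extended. This requires nothing beyond~\eqref{e.rs} and the basic spin representations of Schur~\cite{schur} and Wales~\cite{wales}.

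\begin{theorem} \label{thm.exact}
Suppose that $p = \Char(k) \neq 2$, and that $k$ contains $\zeta_8$ and a square root of $n$. Then $\ed_k(G) = d$ in each of the following cases.
\begin{enumerate}
\item[\rm (a)] $G = \tA_n$ and $n = 2^a + 1$.
\item[\rm (b)] $p$ divides $n$, and $s = 2$.
\item[\rm (c)] $p$ divides $n$, $s = 3$, and $v$ is even.
\end{enumerate}
\end{theorem}

If $n = 2^a + 3$ with $a \geqslant 2$, then $\tS_n^{\pm}$ falls under both Theorem~\ref{thm.strict}(a) and Theorem~\ref{thm.exact}(c), in different characteristics. This gives the following corollary, which shows that the restriction on the characteristic in Theorem~\ref{thm.strict}(a) cannot be relaxed to $\Char(k) \neq 2$.

\begin{corollary} \label{cor.drop}
Let $n = 2^a + 3$ with $a \geqslant 2$, and let $p$ be a prime divisor of $n$. Then
\[ \ed_{\overline{\bbF}_p}(\tS_n^{\pm}) = 2^{(n-3)/2} < \ed_{\bbC}(\tS_n^{\pm}). \]
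\end{corollary}

In characteristic $2$, Reichstein and Shukla showed that $\ed_k(G) - \ed_k(\overline{G})$ is $0$ or $1$; see~\cite[Theorem 1.4]{rs}. Our method decides between these two values.

\begin{theorem} \label{thm.char2}
Let $k$ be any field of characteristic $2$. Then for every $n \geqslant 5$,
\[ \ed_k(\tS_n^{\pm}) = \ed_k(\Sym_n) + 1 \qquad \text{and} \qquad \ed_k(\tA_n) = \ed_k(\Alt_n) + 1 . \]
\end{theorem}

Table~\ref{table1} displays what Theorems~\ref{thm.strict} and~\ref{thm.exact} give over $\bbC$ for small odd $n$. Numbers that improve on~\cite{rs} are in bold. We do not determine $\ed_{\bbC}(G)$ for general $n$, and we do not know whether $\ed_{\bbC}(G) - d$ is bounded.

\renewcommand{\arraystretch}{1.4}
\begin{table}[ht]
\caption{Values and ranges over $\bbC$.} \label{table1}
\centering \small
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$n$ & 7 & 9 & 11 & 13 & 15 & 17 & 19 \\ \hline
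$\ed(\tS_n^{\pm}; 2)$ & 4 & 8 & 16 & 32 & 32 & 128 & 256 \\ \hline
$\ed(\tS_n^{\pm})$ & \textbf{5}--8 & 8--14 & \textbf{17}--24 & 32--42 & \textbf{33}--44 & 128--142 & \textbf{257}--272 \\ \hline
$\ed(\tA_n; 2)$ & 2 & 8 & 8 & 16 & 32 & 128 & 128 \\ \hline
$\ed(\tA_n)$ & 4 & \textbf{8} & \textbf{9}--16 & \textbf{17}--26 & \textbf{33}--44 & \textbf{128} & \textbf{129}--144 \\ \hline
\end{tabular}
\end{table}

Here is the idea behind Theorem~\ref{thm.strict}. For the values of $n$ in question, a subgroup $U \subset G$ of order $3$ is normalized by a $2$-subgroup $H$ of essential dimension $d$. In characteristic $3$ there is an $H$-invariant valuation whose inertia group contains $U$. Such a valuation cannot become trivial on a compression, and passing to its residue field removes one parameter while keeping the action of $H$ faithful. The resulting bound is carried to characteristic $0$ by a theorem of Brosnan, Reichstein and Vistoli~\cite{brv-mixed}.

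The use of inertia to remove a parameter goes back to the central extension theorem of Buhler and Reichstein~\cite[Theorem 5.3]{br}, and is related to the fixed point method of~\cite{ry}. The first step of our argument is a form of the homogenization technique of Kraft, L\"otscher and Schwarz~\cite{kls, lotscher}. What is gained by working with wild inertia is that $H$ has to normalize $U$ but need not centralize it.

Section~\ref{sect.prelim} contains the facts we need about essential dimension, valuations and $2$-subgroups of $G$. In Section~\ref{sect.normalizer} we prove a general inequality for finite groups. Theorems~\ref{thm.strict}, \ref{thm.exact} and~\ref{thm.char2} are proved in Sections~\ref{sect.strict}, \ref{sect.exact} and~\ref{sect.char2}. Section~\ref{sect.table} accounts for the table.

\section{Preliminaries} \label{sect.prelim}

\subsection{Essential dimension}

For a finite-dimensional $k$-vector space $M$, we write $k(M)$ for the fraction field of the symmetric algebra of $M$. Suppose that a finite group $\Gamma$ acts linearly and faithfully on $M$. Then $\ed_k(\Gamma)$ is the least value of $\trdeg_k(F)$ over all $\Gamma$-stable fields $k \subset F \subset k(M)$ on which $\Gamma$ acts faithfully. This number is independent of $M$, and it does not increase when $k$ is enlarged; see~\cite{br, bf}. We will use two theorems.

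\begin{theorem}[{\cite[Theorem 4.1]{km}}] \label{thm.km}
Let $H$ be a finite $2$-group and $\Char(k) \neq 2$. Then $\ed_k(H)$ and $\ed_k(H; 2)$ are both equal to the least dimension of a faithful representation of $H$ over $k$.
\end{theorem}

\begin{theorem}[{\cite[Corollary 3.4(b)]{brv-mixed}}] \label{thm.brv}
Let $p$ be a prime and $\Gamma$ a finite group with no non-trivial normal $p$-subgroup. Then $\ed_k(\Gamma) \geqslant \ed_{\overline{\bbF}_p}(\Gamma)$ for every field $k$ of characteristic $0$.
\end{theorem}

\subsection{Valuations attached to a filtration} \label{sect.valuations}

All our valuations take values in $\bbZ$ and are trivial on $k$. They need not be surjective, and they may be trivial. The following lemma is standard.

\begin{lemma} \label{lem.valuation}
Let $F/k$ be a finitely generated field extension, and let $w$ be a valuation on $F$ with residue field $\overline{F}$.

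\smallskip
{\rm (a)} If $w$ is non-trivial, then $\trdeg_k(\overline{F}) \leqslant \trdeg_k(F) - 1$.

\smallskip
{\rm (b)} If a finite group acts faithfully on $F/k$ and preserves $w$, then the kernel $I$ of its action on $\overline{F}$ is solvable.
\end{lemma}

\begin{proof}
(a) Lift a transcendence basis of $\overline{F}/k$ to $f_1, \ldots, f_r \in F$. These elements are algebraically independent, and $w$ is trivial on $k(f_1, \ldots, f_r)$. An element of non-zero value is therefore transcendental over this subfield.

(b) We may assume that $w$ is non-trivial. Let $\pi$ be a uniformizer. Sending $g$ to the residue of $g(\pi)/\pi$ defines a homomorphism $I \to \overline{F}{}^{\,*}$. By~\cite[Lemma 2.2]{brv-mixed}, its kernel is trivial if $\Char(k) = 0$, and is a $p$-group if $\Char(k) = p > 0$.
\end{proof}

Let $M = M^0 \supset M^1 \supset \dots \supset M^N = 0$ be a filtration of a finite-dimensional vector space, and put $\gr M = \bigoplus_j M^j/M^{j+1}$. Choose a basis of each $M^j/M^{j+1}$ and lift it to $M^j$. We obtain bases $\{ \overline{x}_i \}$ of $\gr M$ and $\{ x_i \}$ of $M$. We say that $x_i$ and $\overline{x}_i$ have \emph{level} $j$ if $\overline{x}_i \in M^j/M^{j+1}$.

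Fix integers $a > 0$ and $b$, and give each variable of level $j$ the weight $aj - b$. For a non-zero polynomial $f$ in the $x_i$, let $w_{a,b}(f)$ be the least weight of a monomial in $f$. Let $\ini(f)$ be the sum of the terms of that weight, with each $x_i$ replaced by $\overline{x}_i$. Extending to fractions, we get a valuation $w_{a,b}$ on $k(M)$ and a multiplicative map
\[ \ini \colon k(M)^* \longrightarrow k(\gr M)^* . \]
They have the following properties.

\begin{enumerate}
\item[(V1)] On elements of value $0$, the map $\ini$ induces an embedding of the residue field of $w_{a,b}$ into $k(\gr M)$.

\item[(V2)] If $g \in \GL(M)$ preserves the filtration, then $w_{a,b}(gf) = w_{a,b}(f)$ and $\ini(gf) = g \ini(f)$.

\item[(V3)] If $f \in k(M)^*$ is homogeneous of degree $\delta$ in the usual sense, then $w_{a,b}(f) = a \, w_{1,0}(f) - b \delta$, and $\ini(f)$ does not depend on $(a, b)$.
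\end{enumerate}

Indeed, (V1) holds because taking the component of weight $0$ is compatible with sums and products. For (V2), note that $g x_i$ is the lift of $g \overline{x}_i$ plus a combination of variables of higher level, and these have higher weight since $a > 0$. For (V3), note that a monomial of degree $\delta$ and total level $j$ has weight $aj - b\delta$.

We will always use (V1) to regard the residue field of a subfield of $k(M)$ as a subfield of $k(\gr M)$.

\subsection{Some $2$-subgroups of $G$} \label{sect.2-groups}

In this subsection $\Char(k) \neq 2$. We refer to~\cite[Chapter V]{lam} for the structure of Clifford algebras.

Fix a sign $\epsilon = \pm 1$ such that $G \subset \tS_n^{\epsilon}$. Equip $k^n$, with its standard basis $e_1, \ldots, e_n$, with the quadratic form
\[ q(x) = \frac{\epsilon}{2} \, (x_1^2 + \dots + x_n^2). \]
For a subspace $R \subset k^n$, let $C(R) \subset C(k^n)$ be the Clifford algebra of $q|_R$, in which $x^2 = q(x)$, and let $C_0(R)$ be its even part.

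The vectors $\tau_i = e_i - e_{i+1}$ satisfy $\tau_i^2 = \epsilon$, and $\tau_i$ anticommutes with $\tau_j$ if $|i - j| > 1$. The element $y = \tau_i \tau_{i+1}$ satisfies $y + y^{-1} = -\epsilon$, whence $y^3 = \epsilon$. By~\eqref{e.relations} there is a homomorphism
\begin{equation} \label{e.clifford}
\tS_n^{\epsilon} \longrightarrow C(k^n)^*, \qquad t_i \mapsto \tau_i, \quad z \mapsto -1 .
\end{equation}
Conjugation by $\tau_i$ acts on $k^n$ as the negative of the transposition $(i, i+1)$. It follows that the two lifts of any transposition $(i, j)$ are sent to $\pm (e_i - e_j)$.

By a \emph{block} we mean an interval $B \subset \{1, \ldots, n\}$ whose size is a power of $2$. We define a group $Q_B$ of permutations of $B$ recursively. It is trivial if $|B| = 1$. If $|B| = 2h$, and $B'$, $B''$ are the lower and upper halves of $B$, then $Q_B$ is generated by $Q_{B'} \times Q_{B''}$ and $\sigma_B = \prod_{i \in B'} (i, i+h)$. This is an iterated wreath product of order $2^{|B| - 1}$.

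Now partition $\{1, \ldots, n\}$ into blocks $B_1, \ldots, B_c$, where $c < n$. The sizes of the blocks need not be distinct. Let $H$ be the subgroup of $G$ consisting of the elements that lie over $Q_{B_1} \times \dots \times Q_{B_c}$. Then
\begin{equation} \label{e.order}
|H/\langle z \rangle| = 2^r, \qquad \text{where} \quad r = v + s - c .
\end{equation}
Let $R_B$ be the space of vectors supported on $B$ with coordinate sum $0$, and put $R = R_{B_1} \oplus \dots \oplus R_{B_c}$. This space has dimension $n - c$. It is non-degenerate, because each $|B_i|$ is invertible in $k$.

For Sylow subgroups, the character degrees that follow from the next lemma were found by Wagner~\cite{wagner}. We will also need subgroups of index $2$ in a Sylow subgroup, so we give a direct argument.

\begin{lemma} \label{lem.clifford}
The map~\eqref{e.clifford} identifies $k[H]/(1 + z)$ with $C(R)$ if $G = \tS_n^{\epsilon}$, and with $C_0(R)$ if $G = \tA_n$.
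\end{lemma}

\begin{proof}
We first show, by induction on $|B|$, that the lifts of the elements of $Q_B$ generate the subalgebra $C(R_B)$. This is clear for $|B| = 1$. Let $|B| = 2h$ and $R' = R_{B'} \oplus R_{B''}$. By induction, the lifts of $Q_{B'} \times Q_{B''}$ generate $C(R')$.

A lift of $\sigma_B$ is, up to sign, the product of the vectors $e_i - e_{i+h}$ with $i \in B'$. These vectors form an orthogonal basis of a non-degenerate subspace $D$. Their sum $f_1$ satisfies $q(f_1) = \epsilon h \neq 0$, so it belongs to an orthogonal basis $f_1, \ldots, f_h$ of $D$. A vector of $D$ orthogonal to $f_1$ has coordinate sum $0$ on both $B'$ and $B''$. Thus $f_2, \ldots, f_h$ are invertible elements of $C(R')$.

The products of two orthogonal bases of $D$ differ by a non-zero scalar. Hence the lift of $\sigma_B$ is a non-zero multiple of $f_1 f_2 \cdots f_h$, and adjoining it to $C(R')$ is the same as adjoining $f_1$. Since $R_B = R' \oplus k f_1$, this completes the induction.

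If $G = \tS_n^{\epsilon}$, we conclude that $k[H]/(1+z)$ maps onto $C(R)$. Both algebras have dimension $2^{n-c}$, so this map is an isomorphism. It matches the parity of permutations with the grading of $C(R)$. Taking even parts gives the assertion for $\tA_n$.
\end{proof}

\begin{corollary} \label{cor.2-group}
Suppose that $r$ is even. Then every non-trivial normal subgroup of $H$ contains $z$, and $\ed_k(H) \geqslant 2^{r/2}$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem.clifford}, $A = k[H]/(1+z)$ is either the Clifford algebra of a non-degenerate form of even dimension $r$, or the even Clifford algebra of one of odd dimension $r + 1$. In both cases $A$ is central simple of degree $2^{r/2}$.

Representatives of the cosets of $\langle z \rangle$ in $H$ form a basis of $A$. Since the center of $A$ is $k$, the center of $H$ is $\langle z \rangle$. A non-trivial normal subgroup of a $2$-group meets the center non-trivially, and the first assertion follows.

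In a faithful representation of $H$, the $(-1)$-eigenspace of $z$ is a non-zero $A$-module, so it has dimension at least $2^{r/2}$. Now apply Theorem~\ref{thm.km}.
\end{proof}

\section{A lower bound from subgroups of odd order} \label{sect.normalizer}

The following proposition sharpens the obvious inequality $\ed_k(\Gamma) \geqslant \ed_k(H)$ for a subgroup $H \subset \Gamma$.

\begin{proposition} \label{prop.normalizer}
Let $k$ be algebraically closed of characteristic $p \neq 2$. Let $\Gamma$ be a finite group with a central element $z$ of order $2$, such that $\Gamma/\langle z \rangle$ has no non-trivial solvable normal subgroup. Let $H \subset \Gamma$ be a subgroup containing $z$, such that every non-trivial normal subgroup of $H$ contains $z$. Assume that one of the following holds:
\begin{enumerate}
\item[\rm (i)] $p > 0$, and $H$ normalizes a non-trivial $p$-subgroup $U \subset \Gamma$;
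\item[\rm (ii)] $H$ centralizes a subgroup $U \subset \Gamma$ of odd prime order $\ell$.
\end{enumerate}
Then $\ed_k(\Gamma) \geqslant \ed_k(H) + 1$.
\end{proposition}

\begin{proof}
Put $e = \ed_k(\Gamma)$ and $M = (1 - z) k[\Gamma]$. The group $\Gamma$ acts faithfully on $M$ by left multiplication, and $z$ acts as $-1$. Choose a $\Gamma$-stable field $k \subset F \subset k(M)$ with faithful action and $\trdeg_k(F) = e$.

\smallskip
{\bf Step 1: Passing to homogeneous functions.}
Apply Section~\ref{sect.valuations} to the filtration $M \supset 0$, with $(a, b) = (1, -1)$. Here $\gr M = M$, every variable has weight $1$, and $\ini$ takes the part of lowest degree. The valuation is $\Gamma$-invariant. Let $F_0 \subset k(M)$ be the residue field of $F$. It is $\Gamma$-stable and consists of homogeneous functions of degree $0$.

The element $z$ acts trivially on $F_0$ but not on $F$, so the valuation is non-trivial on $F$. By Lemma~\ref{lem.valuation}(a), $\trdeg_k(F_0) \leqslant e - 1$. By Lemma~\ref{lem.valuation}(b), the kernel of the action of $\Gamma$ on $F_0$ is a solvable normal subgroup. Our hypothesis on $\Gamma$ forces it to be $\langle z \rangle$. In particular,
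\begin{equation} \label{e.U}
\text{$U$ acts non-trivially on $F_0$.}
\end{equation}

Since $p \neq 2$, there is a $y \in F^*$ with $z(y) = -y$. Put $t = \ini(y)$. Then $t$ is homogeneous and $z(t) = -t$, so the degree $\alpha$ of $t$ is odd. After replacing $y$ by $y^{-1}$ if necessary, we have $\alpha > 0$. For every $g \in \Gamma$ the element $g(y)/y$ of $F$ has value $0$, so
\[ g(t)/t = \ini \big( g(y)/y \big) \in F_0 . \]
Therefore $L = F_0(t)$ is a $\Gamma$-stable subfield of $k(M)$, and $\trdeg_k(L) \leqslant e$.

\smallskip
{\bf Step 2: A filtration attached to $U$.}
We claim that there are a filtration $\{ M^j \}$ of $M$, stable under $H$ and $U$, and a character $\chi \colon U \to k^*$, such that every $u \in U$ acts on $M^j/M^{j+1}$ as the scalar $\chi(u)^j$.

In case (i), let $J$ be the augmentation ideal of $k[U]$. It is nilpotent and stable under conjugation by $H$. Take $M^j = J^j M$ and $\chi = 1$.

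In case (ii) we may assume that $\ell \neq p$, since otherwise we are in case (i). Let $\chi$ be a non-trivial character of $U$. For $0 \leqslant i < \ell$, let $M_i \subset M$ be the subspace on which $U$ acts by $\chi^i$. It is $H$-stable, because $H$ centralizes $U$. Take $M^j = \bigoplus_{j \leqslant i < \ell} M_i$.

\smallskip
{\bf Step 3: Removing a parameter.}
From now on, $w_{a,b}$, $\ini$ and $\gr M$ refer to the filtration of Step 2. Put $\beta = w_{1,0}(t)$ and $w = w_{\alpha, \beta}$. By (V2), the valuation $w$ is invariant under $H$ and $U$. By (V3),
\[ w(t) = \alpha \beta - \beta \alpha = 0 . \]

We claim that $w$ is non-trivial on $F_0$. Assume the contrary, and let $f \in F_0^*$. Since $f$ is homogeneous of degree $0$, (V3) gives $w_{1,0}(f) = 0$. Hence $\ini(f)$ is a quotient of two polynomials in which all monomials have one and the same total level $j$. An element $u \in U$ multiplies both polynomials by $\chi(u)^j$, and so fixes $\ini(f)$. But by (V1) and (V2), $\ini$ defines a $U$-equivariant embedding of $F_0$ into $k(\gr M)$. Thus $U$ acts trivially on $F_0$. This contradicts~\eqref{e.U} and proves the claim.

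In particular, $w$ is non-trivial on $L$. Let $\overline{L} \subset k(\gr M)$ be the residue field of $L$. It is $H$-stable, and Lemma~\ref{lem.valuation}(a) gives
\[ \trdeg_k(\overline{L}) \leqslant e - 1 . \]
Since $w(t) = 0$, the field $\overline{L}$ contains $\ini(t)$, which $z$ sends to its negative. So the kernel of the action of $H$ on $\overline{L}$ does not contain $z$, and by our hypothesis on $H$ it is trivial. Thus $H$ acts faithfully on $\overline{L}$, and hence also on $\gr M$. By the definition of essential dimension, $\ed_k(H) \leqslant e - 1$.
\end{proof}

\section{Proof of Theorem~\ref{thm.strict}} \label{sect.strict}

Since $n \geqslant 5$, the group $\overline{G}$ has no non-trivial solvable normal subgroup. In particular, $G$ has no non-trivial normal $3$-subgroup. By Theorem~\ref{thm.brv}, it suffices to prove (a) and (b) in characteristic $3$. In all three parts we may assume that $k$ is algebraically closed.

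The preimage in $G$ of the group generated by the $3$-cycle $(n-2, n-1, n)$ is cyclic of order $6$. Let $U$ be its unique subgroup of order $3$. An element of $G$ normalizes $U$ if its image in $\Sym_n$ preserves the set $\{n-2, n-1, n\}$. If its image fixes this set pointwise, then it centralizes $U$, because $U$ maps injectively to $\Sym_n$.

Divide $\{1, \ldots, n-3\}$ into blocks according to the binary expansion of $n - 3$. The number of these blocks is $s - 2$ if $n \equiv 3 \pmod 4$, and $s - 1$ if $n \equiv 5 \pmod 8$. In each case below we complete them to a partition of $\{1, \ldots, n\}$ into $c$ blocks. We let $H$ be the corresponding subgroup from Section~\ref{sect.2-groups}, and compute $r$ by~\eqref{e.order}.

\smallskip
{\bf Case 1:} $n \equiv 3 \pmod 4$, $v$ is odd, and $\Char(k) \neq 2$. Add the blocks $\{n-2\}$, $\{n-1\}$ and $\{n\}$. Then $c = s + 1$, $r = v - 1$, and $H$ centralizes $U$.

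\smallskip
{\bf Case 2:} $n \equiv 3 \pmod 4$, $v$ is even, and $\Char(k) = 3$. Add the blocks $\{n-2, n-1\}$ and $\{n\}$. Then $c = s$, $r = v$, and $H$ normalizes $U$.

\smallskip
{\bf Case 3:} $n \equiv 5 \pmod 8$, $v$ is odd, and $\Char(k) = 3$. Add the blocks $\{n-2, n-1\}$ and $\{n\}$. Then $c = s + 1$, $r = v - 1$, and $H$ normalizes $U$.

\smallskip
In every case $r$ is even and $2^{r/2} = d$. By Corollary~\ref{cor.2-group}, every non-trivial normal subgroup of $H$ contains $z$, and $\ed_k(H) \geqslant d$. We can therefore apply Proposition~\ref{prop.normalizer} to $\Gamma = G$, using (ii) in Case 1 and (i) in Cases 2 and 3. It gives
\[ \ed_k(G) \geqslant \ed_k(H) + 1 \geqslant d + 1 . \]
Case 1 proves (c), Cases 1 and 2 together prove (a), and Case 3 proves (b). The last assertion of the theorem follows from the equality in~\eqref{e.rs}. \qed

\begin{remark}
Let $k$ be algebraically closed with $\Char(k) \neq 2$, and let $H \subset G$ be any $2$-subgroup whose non-trivial normal subgroups all contain $z$. Then $H$ has a faithful irreducible representation, so $\ed_k(H)^2 \leqslant |H/\langle z \rangle|$. Thus $\ed_k(H)$ can reach $d$ only if $H$ has index at most $2$ in a Sylow $2$-subgroup of $G$. The congruence conditions on $n$ are what allows so large a subgroup to normalize $U$.
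\end{remark}

\section{Proof of Theorem~\ref{thm.exact}} \label{sect.exact}

By~\eqref{e.rs}, it is enough to find a faithful $d$-dimensional representation of $G$ over $k$. A representation in which $z$ acts as $-1$ is automatically faithful. Indeed, a non-trivial kernel would not be contained in $\langle z \rangle$, so its image in $\Sym_n$ would contain $\Alt_n$. The kernel would then contain a lift of $(1, 2)(3, 4)$, and the square of such a lift is $z$.

We recall the construction of the basic spin representations, in order to check that they are defined over $k$. Let $W \subset k^n$ be the subspace of vectors with coordinate sum $0$. The homomorphism~\eqref{e.clifford} sends $\tS_n^{\epsilon}$ into $C(W)$ and $\tA_n$ into $C_0(W)$. Since $\zeta_8 \in k$, both $-1$ and $2$ are squares in $k$, and so $q \simeq n \langle 1 \rangle$.

If $p$ does not divide $n$, put $W' = W$ and $m = n - 1$. Then $q \simeq W' \perp \langle \epsilon n/2 \rangle$, and $\epsilon n/2$ is a square in $k$.

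If $p$ divides $n$, then $(1, \ldots, 1)$ is an isotropic vector whose orthogonal complement is $W$. Put $W' = W/k(1, \ldots, 1)$ and $m = n - 2$. Then $q \simeq W' \perp \langle 1, -1 \rangle$, and there is a graded surjection $C(W) \to C(W')$.

In both cases Witt cancellation gives $W' \simeq m \langle 1 \rangle$. As $-1$ is a square, $C(W')$ is a matrix algebra over $k$ of size $2^{\lfloor m/2 \rfloor}$, or a product of two such algebras. The same holds for $C_0(W')$, with size $2^{\lfloor (m-1)/2 \rfloor}$. Their simple modules are representations in which $z$ acts as $-1$. Put $\delta = m - (n - s)$. For either type of group, we have obtained a faithful representation of $G$ of dimension
\[ 2^{\lfloor (v + \delta)/2 \rfloor}. \]
This equals $d$ if $\delta = 0$, or if $\delta = 1$ and $v$ is even.

In case (a), $s = 2$, so $\delta$ is $0$ or $1$, and $v = n - 3$ is even. In case (b), $\delta = 0$. In case (c), $\delta = 1$ and $v$ is even. \qed

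\section{Proof of Theorem~\ref{thm.char2}} \label{sect.char2}

Theorem~\ref{thm.char2} is the special case $p = 2$, $\Gamma = G$ of the following proposition.

\begin{proposition} \label{prop.char-p}
Let $k$ be a field of characteristic $p > 0$, and let $z$ be a central element of order $p$ in a finite group $\Gamma$. Suppose that $\overline{\Gamma} = \Gamma/\langle z \rangle$ has no non-trivial solvable normal subgroup. Then $\ed_k(\Gamma) = \ed_k(\overline{\Gamma}) + 1$.
\end{proposition}

\begin{proof}
The inequality $\ed_k(\Gamma) \leqslant \ed_k(\overline{\Gamma}) + 1$ holds for every central extension by $\bbZ/p\bbZ$ in characteristic $p$; see~\cite[Lemma 4.1]{rs} and the references given there. We prove the opposite inequality.

Let $M = k[\Gamma]$, with the $\Gamma$-stable filtration $M^j = (z - 1)^j M$. Note that $M^p = 0$. The element $z$ acts trivially on $\gr M$. Since $M^0/M^1 = k[\overline{\Gamma}]$, the space $\gr M$ is a faithful representation of $\overline{\Gamma}$.

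Choose a $\Gamma$-stable field $k \subset F \subset k(M)$ with faithful action and $\trdeg_k(F) = \ed_k(\Gamma)$. Let $\overline{F} \subset k(\gr M)$ be its residue field for the $\Gamma$-invariant valuation $w_{1,0}$. As $z$ acts trivially on $\overline{F}$ but not on $F$, this valuation is non-trivial on $F$. By Lemma~\ref{lem.valuation}(b), the kernel of the action of $\Gamma$ on $\overline{F}$ is solvable, so it equals $\langle z \rangle$. Hence $\overline{\Gamma}$ acts faithfully on $\overline{F}$, and Lemma~\ref{lem.valuation}(a) gives
\[ \ed_k(\overline{\Gamma}) \leqslant \trdeg_k(\overline{F}) \leqslant \ed_k(\Gamma) - 1 . \qedhere \]
\end{proof}

\section{Sources of the entries in Table~\ref{table1}} \label{sect.table}

The first and third rows list the values of $d$. Each range in the other two rows ends at $d + n - 3$, by~\eqref{e.rs}. It begins at $d$ unless one of the following applies.

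\begin{itemize}
\item For $n = 7$, $11$, $15$ and $19$, the lower bound $d + 1$ is given by Theorem~\ref{thm.strict}(a).

\item For $\tA_{13}$ we have $v = 9$, and the lower bound $17$ is given by Theorem~\ref{thm.strict}(b).
\end{itemize}

The exact values for $\tA_9$ and $\tA_{17}$ come from Theorem~\ref{thm.exact}(a). The value for $\tA_7$ is taken from~\cite{prokhorov} and~\cite[Section 7]{rs}.

\begin{thebibliography}{BRV18}

\bibitem[BF03]{bf} G.~Berhuy and G.~Favi, \emph{Essential dimension: a functorial point of view (after A.~Merkurjev)}, Doc. Math. \textbf{8} (2003), 279--330.

\bibitem[BRV10]{brv-annals} P.~Brosnan, Z.~Reichstein and A.~Vistoli, \emph{Essential dimension, spinor groups, and quadratic forms}, Ann. of Math. (2) \textbf{171} (2010), 533--544.

\bibitem[BRV18]{brv-mixed} P.~Brosnan, Z.~Reichstein and A.~Vistoli, \emph{Essential dimension in mixed characteristic}, Doc. Math. \textbf{23} (2018), 1587--1600; arXiv:1801.02245.

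\bibitem[BR97]{br} J.~Buhler and Z.~Reichstein, \emph{On the essential dimension of a finite group}, Compositio Math. \textbf{106} (1997), 159--179.

\bibitem[CM14]{cm} V.~Chernousov and A.~Merkurjev, \emph{Essential dimension of spinor and Clifford groups}, Algebra Number Theory \textbf{8} (2014), 457--472.

\bibitem[KM08]{km} N.~Karpenko and A.~Merkurjev, \emph{Essential dimension of finite $p$-groups}, Invent. Math. \textbf{172} (2008), 491--508.

\bibitem[KLS09]{kls} H.~Kraft, R.~L\"otscher and G.~W. Schwarz, \emph{Compression of finite group actions and covariant dimension, II}, J. Algebra \textbf{322} (2009), 94--107.

\bibitem[Lam05]{lam} T.~Y. Lam, \emph{Introduction to quadratic forms over fields}, Graduate Studies in Mathematics, vol.~67, Amer. Math. Soc., 2005.

\bibitem[L\"ot10]{lotscher} R.~L\"otscher, \emph{Application of multihomogeneous covariants to the essential dimension of finite groups}, Transform. Groups \textbf{15} (2010), 611--623; arXiv:0811.3852.

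\bibitem[MR09]{mr} A.~Meyer and Z.~Reichstein, \emph{The essential dimension of the normalizer of a maximal torus in the projective linear group}, Algebra Number Theory \textbf{3} (2009), 467--487.

\bibitem[Pro17]{prokhorov} Yu.~Prokhorov, \emph{Quasi-simple finite groups of essential dimension $3$}, arXiv:1703.10780.

\bibitem[Rei10]{icm} Z.~Reichstein, \emph{Essential dimension}, Proceedings of the International Congress of Mathematicians, Vol.~II, Hindustan Book Agency, 2010, 162--188.

\bibitem[RS19]{rs} Z.~Reichstein and A.~K. Shukla, \emph{Essential dimension of double covers of symmetric and alternating groups}, arXiv:1906.03698.

\bibitem[RY00]{ry} Z.~Reichstein and B.~Youssin, \emph{Essential dimensions of algebraic groups and a resolution theorem for $G$-varieties}, with an appendix by J.~Koll\'ar and E.~Szab\'o, Canad. J. Math. \textbf{52} (2000), 1018--1056.

\bibitem[Sch11]{schur} I.~Schur, \emph{\"Uber die Darstellung der symmetrischen und der alternierenden Gruppe durch gebrochene lineare Substitutionen}, J. Reine Angew. Math. \textbf{139} (1911), 155--250.

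\bibitem[Wag77]{wagner} A.~Wagner, \emph{An observation on the degrees of projective representations of the symmetric and alternating group over an arbitrary field}, Arch. Math. (Basel) \textbf{29} (1977), 583--589.

\bibitem[Wal79]{wales} D.~B. Wales, \emph{Some projective representations of $S_n$}, J. Algebra \textbf{61} (1979), 37--57.

\end{thebibliography}

\end{document}
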